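\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\fP{\mathfrak{P}}
\def\fq{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\par\medskip\noindent\textit{Proof.}~}{\hfill $\square$\par\medskip}

\begin{document}

\title{Soluble groups with two double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a finitely generated soluble group of derived length $4$ that acts
sharply $2$-transitively on an infinite set, and there is none of smaller
derived length. The example answers a question of Cornulier about subgroups
with finitely many double cosets.
\end{abstract}

\maketitle

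\section{Introduction}

Let $H$ be a subgroup of a finitely generated soluble group $G$. Can $H$ have
infinite index, and yet have only finitely many double cosets $HgH$?

The question was raised by Cornulier \cite[\S3]{Cor}, who was led to
subgroups with finitely many double cosets by his characterization of
finitely presented wreath products. It is known that this cannot happen if
either group is sufficiently restricted. If $G$ is abelian-by-polycyclic,
this follows from the theorems of Hall \cite{Hall} and Roseblade \cite{Ros},
by which maximal subgroups of such groups have finite index. If $H$ is
finitely generated and virtually abelian, then $G$ is virtually polycyclic by
a theorem of Howie \cite{How}, and again the index is finite. In the other
direction, Hall \cite{Hall} found a finitely generated group of derived
length $3$ with a maximal subgroup of infinite index, but that subgroup has
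infinitely many double cosets.

We show that the answer is yes, and that two double cosets are enough. Recall
that an action is \emph{sharply $2$-transitive} if it is free and transitive
on ordered pairs of distinct points.

\begin{thmA}\label{main}
There is a $5$-generator soluble group $G$ of derived length $4$, with a
$4$-generator subgroup $H$ of infinite index, such that $G$ acts sharply
$2$-transitively on $G/H$. In particular $|H\backslash G/H|=2$.

On the other hand, every finitely generated sharply $2$-transitive group that
is soluble of derived length at most $3$ is finite.
\end{thmA}

The first infinite, finitely generated, sharply $2$-transitive groups were
obtained by Andr\'e and Guirardel \cite{AG}, using small cancellation theory.
Theirs are simple and have property (T). Ours are affine groups of
near-fields, made from commutative fields by Dickson's method of twisting the
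multiplication \cite{Dic}, and they exist in every characteristic.

Our starting point is the idea of \cite{How}, which is to treat double cosets
as orbits of affine actions. If $N$ is a $\Z\Gamma$-module and
$\delta:\Gamma\to N$ is a derivation, then $\Gamma$ acts on $N$ by
$\gamma*\nu=\gamma\cdot\nu+\delta(\gamma)$. This \emph{affine action} is
transitive exactly when $\delta$ is surjective. We refer to the following
result \cite[\S2]{How} as \emph{Howie's theorem}: if $\Gamma$ is finitely
generated and virtually abelian, and the affine action has finitely many
orbits, then $N$ is a finitely generated abelian group. Its proof sets the
infinitely many primes available in a field against the finitely many that a
finite set of orbits can account for.

Now if $\Gamma$ acts on a field $K$, then an affine action on the
\emph{multiplicative} group $K^*$ is an action by automorphisms of the
\emph{additive} group of $K$. We therefore look for a field in which Howie's
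obstruction disappears. A metabelian group $\Gamma$ turns out to be enough.

\begin{thmA}\label{field}
Let $k$ be a countable field and let $\Gamma=\Z\wr\Z^2$. Then $\Gamma$ acts by
$k$-automorphisms on a purely transcendental extension $K$ of $k$ in such a
way that $K^*=M\times\Lambda$ as a $\Z\Gamma$-module, where $M$ is a cyclic
module and there is a bijective derivation $\delta:\Gamma\to\Lambda$.
\end{thmA}

In particular this infinite field is generated as a ring by finitely many
$\Gamma$-orbits. For polycyclic groups, by contrast, an argument with
infinitely many primes still succeeds. In positive characteristic the primes
in question are degrees of finite fields.

\begin{thmA}\label{null}
Let a virtually polycyclic group $Q$ act on a field $K$. If $K$ is generated
as a ring by finitely many $Q$-orbits, then $K$ is finite.
\end{thmA}

In proving Theorem \ref{field} we store an infinite sequence in a single
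generator of a wreath product. This device is due to Hall \cite{Hall} and to
Neumann and Neumann \cite{NN}. The additional difficulty here is that the
sequence must list the elements of the very field on which the generator is
to act. The proof of Theorem \ref{null} combines Hall's method of climbing a
polycyclic series \cite{Hall} with the prolongation technique of difference
algebra \cite{Cohn}. For $Q=\Z$ it should be compared with the specialization
theorems of Hrushovski \cite{Hru} and Wibmer \cite{Wib}, which give the
stronger information of periodic prime ideals.

Theorems \ref{field} and \ref{null} are proved in Sections \ref{wreath} and
\ref{poly}, which are independent of each other. In Section \ref{cosets} we
deduce the first half of Theorem \ref{main} from Theorem \ref{field}, and the
second half from Theorem \ref{null} and Howie's theorem.

\section{Wreath product actions}\label{wreath}

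We say that $q=(q_1,q_2)\in\Z^2$ lies in \emph{column} $q_1$ and \emph{row}
$q_2$. Let $A$ be the additive group of finitely supported functions
$\Z^2\to\Z$. Then $\Gamma=A\rtimes\Z^2$, where
$(p\cdot\alpha)(q)=\alpha(q-p)$. For $c\in\Z$, let $A_c$ be the subgroup of
functions supported in columns $\le c$. For $\alpha\in A$ and $n\in\Z$, let
$\alpha_{<n}$ be the function that agrees with $\alpha$ in rows $<n$ and
vanishes elsewhere.

Let $K$ be the field of rational functions over $k$ in two sets of
indeterminates,
$$Z=\{u_1,u_2\}\cup\{x_q: q\in\Z^2\},$$
$$Y=\{y_{q,\beta}: q\in\Z^2,\ \beta\in A\text{ supported in rows}<q_2\}.$$
For $z\in Z$, let $\ord_z$ be the $z$-adic valuation of $K$. Let $\Lambda<K^*$
be the free abelian group generated by $Z$, and put
$$M=\{f\in K^*:\ord_z(f)=0\text{ for all }z\in Z\}.$$
Then $K^*=M\times\Lambda$. The group $\Z^2$ acts on $K$, preserving $M$ and
$\Lambda$, by the $k$-automorphisms
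$$\tau_p(u_i)=u_i,\qquad \tau_p(x_q)=x_{p+q},\qquad
\tau_p(y_{q,\beta})=y_{p+q,\,p\cdot\beta}.$$

\begin{lemma}\label{list}
There is a sequence $f_1,f_2,\dots$ in $M$ such that
\begin{enumerate}
\item every $\Z^2$-orbit in $M$ contains some $f_i$; and
\item if $y_{q,\beta}$ occurs in $f_i$, then $q_1>0$, $q_2<0$ and
$\beta\in A_i$.
\end{enumerate}
\end{lemma}

\begin{pf}
The field $K$ is countable, and each of its elements involves finitely many
indeterminates. So we can choose $m_1,m_2,\ldots\in M$, meeting every orbit,
such that every $y_{q,\beta}$ occurring in any $m_j$ has $q_1>0$ and $q_2<0$.
Choose $0<i_1<i_2<\cdots$ so that $\beta\in A_{i_j}$ whenever $y_{q,\beta}$
occurs in $m_j$. Put $f_{i_j}=m_j$, and $f_i=1$ for all other $i$.
\end{pf}

For $q\in\Z^2$, define a homomorphism $\phi_q:A\to M$ by
$$\phi_q(\alpha)=\prod_{i\ge1}\tau_q(f_i)^{\alpha(q_1+i,\,q_2)}.$$
Note that $\tau_p(\phi_q(\alpha))=\phi_{p+q}(p\cdot\alpha)$. If
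$\alpha\in A_c$, then only the factors with $q_1+i\le c$ contribute. Hence, by
Lemma \ref{list}, every $y_{q',\beta'}$ occurring in $\phi_q(\alpha)$ then
satisfies
\begin{equation}\label{where}
q'_1>q_1,\qquad q'_2<q_2,\qquad \beta'\in A_c.
\end{equation}
The action of $A$ will be defined by a formula that refers to itself. The
first and third conditions in (\ref{where}) make the recursion terminate, and
the second makes the resulting automorphisms commute.

\begin{lemma}\label{action}
There is a unique action $\alpha\mapsto\sigma_\alpha$ of $A$ on $K$ by
$k(Z)$-automorphisms such that
\begin{equation}\label{rule}
\sigma_\alpha(y_{q,\beta})
=y_{q,\,\beta+\alpha_{<q_2}}\cdot\sigma_{\beta+\alpha}(\phi_q(\alpha))
\end{equation}
for all $\alpha\in A$ and $y_{q,\beta}\in Y$. It preserves $\ord_z$ for each
$z\in Z$, and $\tau_p\sigma_\alpha\tau_p^{-1}=\sigma_{p\cdot\alpha}$ for all
$p\in\Z^2$.
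\end{lemma}

\begin{pf}
Observe first that, wherever (\ref{rule}) holds, it implies
\begin{equation}\label{fix}
\sigma_\alpha(y_{q,\beta})=y_{q,\beta}\quad
\text{if $\alpha$ is supported in rows}>q_2.
\end{equation}

Fix $c\in\Z$. For $j\le c$, let $K_{c,j}$ be the field generated over $k(Z)$
by those $y_{q,\beta}$ with $q_1\ge j$ and $\beta\in A_c$. We show by downward
induction on $j$ that (\ref{rule}) determines an action of $A_c$ on
$K_{c,j}$, and that this action preserves each $\ord_z$. When $j=c$, all the
elements $\phi_q(\alpha)$ concerned are equal to $1$, and (\ref{rule}) defines
an action by permutations of the indeterminates.

Suppose that the action on $K_{c,j+1}$ has been defined. To obtain $K_{c,j}$
we adjoin the $y_{q,\beta}$ with $q_1=j$ and $\beta\in A_c$. For these, and
for $\alpha\in A_c$, we have $\phi_q(\alpha)\in M\cap K_{c,j+1}$ by
(\ref{where}). So the last factor in (\ref{rule}) is already defined, and lies
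in $M\cap K_{c,j+1}$. Thus (\ref{rule}) permutes the new indeterminates and
multiplies them by nonzero elements of $K_{c,j+1}$, and it therefore extends
$\sigma_\alpha$ uniquely to an automorphism of $K_{c,j}$. The extension
preserves $\ord_z$, because the multipliers lie in $M$, and the value of
$\ord_z$ on a polynomial in the new indeterminates is the least of its values
on the coefficients.

To see that we have an action, take $\alpha,\alpha'\in A_c$ and a new
indeterminate $y_{q,\beta}$, and write $n=q_2$. Then
$$\sigma_{\alpha'}\sigma_\alpha(y_{q,\beta})
=y_{q,\,\beta+(\alpha+\alpha')_{<n}}\cdot
\sigma_{\beta+\alpha_{<n}+\alpha'}(\phi_q(\alpha'))\cdot
\sigma_{\beta+\alpha+\alpha'}(\phi_q(\alpha)).$$
The function $\alpha-\alpha_{<n}$ is supported in rows $\ge n$, so it fixes
$\phi_q(\alpha')$, by (\ref{where}) and (\ref{fix}). We may therefore replace
$\alpha_{<n}$ by $\alpha$ in the middle factor. The right side then becomes
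$\sigma_{\alpha+\alpha'}(y_{q,\beta})$, which completes the induction.

At each step the definition was forced by (\ref{rule}). Hence the actions
obtained for different values of $c$ are compatible. Since $A=\bigcup A_c$ and
$K=\bigcup K_{c,j}$, they combine to give a unique action of $A$ on $K$.
Finally, $\alpha\mapsto\tau_p^{-1}\sigma_{p\cdot\alpha}\tau_p$ is also an
action by $k(Z)$-automorphisms satisfying (\ref{rule}), so the last assertion
follows from uniqueness.
\end{pf}

The $\sigma_\alpha$ and $\tau_p$ thus define an action of $\Gamma$ on $K$, for
which $M$ and $\Lambda$ are submodules of $K^*$.

\begin{theorem}[= Theorem \ref{field}]
The $\Z\Gamma$-module $M$ is cyclic, and there is a bijective derivation
$\delta:\Gamma\to\Lambda$.
\end{theorem}

\begin{pf}
Let $y=y_{(0,0),0}\in M$, and let $\alpha$ be the characteristic function of
the point $(i,0)$, where $i\ge1$. Then $\phi_{(0,0)}(\alpha)=f_i$, and
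$\sigma_\alpha$ fixes $f_i$ by (\ref{fix}). So $\sigma_\alpha(y)=yf_i$. The
submodule generated by $y$ therefore contains every $f_i$, and by Lemma
\ref{list} it is the whole of $M$.

Define
$$\delta(\alpha,p)=u_1^{p_1}u_2^{p_2}\prod_{q\in\Z^2}x_q^{\alpha(q)}.$$
This is a bijection from $\Gamma$ to $\Lambda$. The product in $\Gamma$ is
$(\alpha,p)(\alpha',p')=(\alpha+p\cdot\alpha',p+p')$, while $(\alpha,p)$ acts
on $\Lambda$ by fixing $u_1,u_2$ and sending $x_q$ to $x_{p+q}$. Hence
$\delta(\gamma\gamma')=\delta(\gamma)\,\gamma(\delta(\gamma'))$, as required.
\end{pf}

\section{Polycyclic actions}\label{poly}

All rings in this section are commutative. We write $\kappa(\fP)$ for the
residue field at a prime ideal $\fP$, and say that a prime of a subring of $S$
\emph{lifts} to $S$ if it is the contraction of a prime of $S$. We use three
standard facts, none of which needs a Noetherian hypothesis.
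\begin{itemize}
\item \emph{Going down} \cite{Stacks}. If $S$ is flat over $R$, $\fa$ is an
ideal of $R$, and $\fP$ is a prime minimal over $\fa S$, then $\fP\cap R$ is
minimal over $\fa$.
\item \emph{Chevalley's theorem} \cite[Proposition 5.23]{AM}. If $R\subset S$
are domains and $S$ is a finitely generated $R$-algebra, then there is
$0\ne r\in R$ such that every prime of $R$ not containing $r$ lifts to $S$.
\item \emph{Generic freeness} \cite{Stacks}. If $T$ is a finitely generated
algebra over a domain $R$, then $T[1/r]$ is a free $R[1/r]$-module for some
$0\ne r\in R$.
\end{itemize}

Let $R\subset S$ be domains and $D\ge1$ an integer. We call $S$ a
\emph{$D$-tower} over $R$ if it is generated over $R$ by a well-ordered family
$(y_\lambda)$ with the following property. For each $\lambda$, put
$S_\lambda=R[y_\mu:\mu<\lambda]$. Then the kernel of the map
$S_\lambda[X]\to S$, $X\mapsto y_\lambda$, is generated by a polynomial
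$g_\lambda$ that is zero, or monic of degree at most $D$, or of the form
$uX-1$.

A $D$-tower is flat, and any localization is a $1$-tower. If each term of a
finite or infinite sequence of domains is a $D$-tower over the preceding one,
then the union is a $D$-tower over the first term.

\begin{lemma}\label{tower}
Let $S$ be a $D$-tower over $R$.
\begin{enumerate}
\item Every finite subset of $S$ lies in a finitely generated $R$-subalgebra
$T$ such that $T$ is a $D$-tower over $R$ and $S$ is a $D$-tower over $T$.
\item If $R'\supset R$ is a domain and $R'\otimes_RS$ is a domain, then
$R'\otimes_RS$ is a $D$-tower over $R'$.
\end{enumerate}
\end{lemma}

\begin{pf}
(1) Write the coefficients of each $g_\lambda$ as polynomials in finitely many
$y_\mu$ with $\mu<\lambda$. Call a set $J$ of indices \emph{closed} if it
contains these $\mu$ whenever it contains $\lambda$. In that case
$R[y_\lambda:\lambda\in J]$ is a $D$-tower over $R$ with the same polynomials
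$g_\lambda$; for monic $g_\lambda$ this follows from the division algorithm.
So this algebra is presented by the generators $y_\lambda$ and the relations
$g_\lambda(y_\lambda)=0$, for $\lambda\in J$.

By transfinite induction, every index lies in a finite closed set. So the
given subset lies in $T=R[y_\lambda:\lambda\in J]$ for some finite closed $J$.
For $\lambda\notin J$, the sets $J\cup\{\mu:\mu<\lambda\}$ and
$J\cup\{\mu:\mu\le\lambda\}$ are closed, and the corresponding presentations
differ only by the generator $y_\lambda$ and its relation. Hence the
$y_\lambda$ with $\lambda\notin J$ make $S$ a $D$-tower over $T$.

(2) It is enough to show that each map
$R'\otimes_RS_\lambda\to R'\otimes_RS$ is injective. Its source is flat over
$R'$, so embeds in $\Frac(R')\otimes_RS_\lambda$. This in turn embeds in
$\Frac(R')\otimes_RS$, since $\Frac(R')$ is flat over $R$.
\end{pf}

The next lemma says that one element of a ring accounts for only finitely many
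prime numbers, however far we climb a tower.

\begin{lemma}\label{large}
Let $T$ be a domain, finitely generated over $\F_p$, let $0\ne r\in T$, and
let $D\ge1$. Then there is a number $\ell_0$ with the following property.
Suppose that $S$ is a $D$-tower over $T$, that $\fP$ is a prime of $S$ minimal
over a principal ideal, and that $\kappa(\fP)\supset\F_{p^\ell}$ for some
prime number $\ell>\ell_0$. Then $r\notin\fP$.
\end{lemma}

\begin{pf}
There are finitely many primes of $T$ minimal over $rT$. Their residue fields
are finitely generated, so each has a largest finite subfield. Choose
$\ell_0\ge D$ exceeding the degrees of these finite fields.

Suppose that $\fP$ is minimal over $\pi S$ and contains $r$. By Lemma
\ref{tower}, $S$ is flat over a finitely generated subring $T'$ containing $T$
and $\pi$. By going down and Krull's principal ideal theorem, $\fP\cap T'$ has
height $1$. So any prime of $S$ that lies in $\fP$ and contains $r$ also
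contains $\fP\cap T'$. It then contains $\pi$, and so equals $\fP$. Thus $\fP$
is minimal over $rS$.

Let $S_\lambda$ be the stages of the tower $S$ over $S_0=T$, and put
$\fP_\lambda=\fP\cap S_\lambda$. By going down, each $\fP_\lambda$ is minimal
over $rS_\lambda$. In particular $\fP_{\lambda+1}$ is minimal over
$\fP_\lambda S_{\lambda+1}$. It follows that
$\kappa(\fP_{\lambda+1})/\kappa(\fP_\lambda)$ is either purely transcendental
or of degree at most $D$. Since $\ell$ is a prime greater than $D$, the larger
field can contain $\F_{p^\ell}$ only if the smaller one does. At limit stages
the residue field is the union of the earlier ones. Hence
$\kappa(\fP_0)\supset\F_{p^\ell}$, contrary to the choice of $\ell_0$.
\end{pf}

Now let a group $Q$ act on domains $R\subset S$. Say that $S$ is of
\emph{finite type} over $R$ if it is generated over $R$ by finitely many
$Q$-orbits. Say that it is \emph{finitely presented} if it is the quotient of
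a polynomial ring over $R$, in finitely many free $Q$-orbits of
indeterminates, by an ideal generated by finitely many $Q$-orbits. Call $S$
\emph{good} over $R$ if it is finitely presented and is a $D$-tower for some
$D$. A \emph{$Q$-localization} of $S$ is a ring $S[1/q(s):q\in Q]$ with
$0\ne s\in S$. Goodness is transitive, and passes from $S$ to its
$Q$-localizations.

\begin{lemma}\label{lift}
Let $Q$ be a poly-(infinite cyclic) group acting on domains $R\subset S$, with
$S$ of finite type over $R$.
\begin{enumerate}
\item Some $Q$-localization of $S$ is good over $R$.
\item There is $0\ne r_0\in R$ such that every prime of $R$ disjoint from the
orbit $Qr_0$ lifts to $S$.
\item If $R=\F_p$ and $x\in S$ is transcendental, then $\Phi(x)$ is a non-unit
of $S$ for every irreducible $\Phi\in\F_p[X]$ of sufficiently large prime
degree.
\end{enumerate}
\end{lemma}

\begin{pf}
We prove the three statements together, by induction on the Hirsch length of
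$Q$. Suppose that $Q=1$. For (1), adjoin the generators one at a time, first
inverting a common denominator for the coefficients of the minimal polynomial
whenever the next generator is algebraic. Statement (2) is Chevalley's
theorem, and (3) follows by applying it to $\F_p[x]\subset S$.

Now let $Q=Q'\rtimes\langle t\rangle$, where the lemma holds for $Q'$. Choose
a finite union $W$ of $Q'$-orbits with $S=R[t^nW:n\in\Z]$, and in case (3)
arrange that $x\in W$. For an interval $I\subset\Z$, let $L_I$ be the field of
fractions of $R[t^nW:n\in I]$. It is $Q'$-invariant.

Put $L=L_{(-\infty,-1]}$. By induction, some $Q'$-localization $C$ of $L[W]$
is finitely presented over $L$. Choose $w\ge1$ so that $L'=L_{[-w,-1]}$
contains the coefficients of the defining relations, and those of polynomials
expressing the elements of $W$ in terms of the generators. The same
presentation defines an $L'$-algebra $C'$ with $L\otimes_{L'}C'=C$. So $C'$ is
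a subring of $C$ that contains $W$ and is linearly disjoint from $L$ over
$L'$. Applying $t^{b+w}$, we find for each $b\in\Z$ that
\begin{equation}\label{disjoint}
L_{(-\infty,b+w-1]}\text{ and }L_{[b,b+w]}
\text{ are linearly disjoint over }L_{[b,b+w-1]}.
\end{equation}

Using (1) for $Q'$, choose a $Q'$-localization $F$ of $R[t^nW:0\le n<w]$ that
is good over $R$. Using it twice more, choose a $Q'$-localization $E$ of the
ring generated by $F$ and $tF$ that is good over both $F$ and $tF$. Fix $D$
such that all three extensions are $D$-towers. Put $F_n=t^nF$ and $E_n=t^nE$,
and for $a\le b$ let $S_{a,b}$ be the ring generated by $F_a$ and the $E_n$
with $a\le n<b$.

Since $E_b$ is flat over $F_b$, the ring $S_{a,b}\otimes_{F_b}E_b$ embeds in
$\Frac(S_{a,b})\otimes_{F_b}E_b$, and by (\ref{disjoint}) this embeds in
$\Frac(S)$. So $S_{a,b+1}$ is the iterated tensor product
$E_a\otimes_{F_{a+1}}\cdots\otimes_{F_b}E_b$, and
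\begin{equation}\label{tensor}
S_{a,b+1}=S_{a,b}\otimes_{F_b}E_b,\qquad
S_{a-1,b}=E_{a-1}\otimes_{F_a}S_{a,b}.
\end{equation}
By Lemma \ref{tower}(2), both of these are $D$-towers over $S_{a,b}$. In
particular, $S_{a,b}$ is a $D$-tower over $F_n$ for every $n$ with
$a\le n\le b$.

The ring $S'=\bigcup S_{a,b}$ is a $Q$-localization of $S$. It is a $D$-tower
over $F$, and hence over $R$. By (\ref{tensor}), we obtain a presentation for
it by taking the $\langle t\rangle$-translates of a presentation of $E$ over
$R$, and identifying the two copies of each generator of $F_n$ in $E_{n-1}$
and $E_n$. This needs only finitely many $Q$-orbits of generators and
relations, and so proves (1).

It suffices to prove (2) and (3) for $S'$ in place of $S$. By (2) for $Q'$,
there is $0\ne r\in F$ such that every prime of $F$ disjoint from $Q'r$ lifts
both to $E_0$ and to $E_{-1}$. Consider the following condition on an ideal
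$\fa$ of $F$.
\begin{itemize}
\item[$(*)$] Whenever $a\le0\le b$ and $g\in t^nQ'$ with $a\le n\le b$, no
prime of $S_{a,b}$ minimal over $\fa S_{a,b}$ contains $g(r)$.
\end{itemize}
If $\fa$ is proper and satisfies $(*)$, then $\fa S'$ is proper. For suppose
that $\fa S_{a,b}$ is proper, and let $\fP$ be minimal over it. By $(*)$,
$\fP\cap F_b$ lifts to $E_b$ and $\fP\cap F_a$ lifts to $E_{a-1}$. By
(\ref{tensor}), $\fP$ lifts to $S_{a,b+1}$ and to $S_{a-1,b}$. The claim
follows by induction, starting from $S_{0,0}=F$.

By Lemma \ref{tower}(1), choose a finitely generated $R$-algebra $T$
containing $r$ such that $R\subset T$ and $T\subset F$ are $D$-towers. For $g$
as in $(*)$ we have $gF=F_n$, so $S_{a,b}$ is a $D$-tower over $gT$.

To prove (2), choose $0\ne r_0\in R$ such that $(T/rT)[1/r_0]$ is free over
$R[1/r_0]$, and such that every prime of $R$ disjoint from $Q'r_0$ lifts to
$F$. If $\fq'$ is a prime of $R$ not containing $r_0$, then
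$\mathrm{Tor}_1^R(T/rT,\kappa(\fq'))=0$, so $r$ is not a zero-divisor on
$T\otimes_R\kappa(\fq')$. Primes minimal over $\fq'T$ contract to $\fq'$, by
going down, so none of them contains $r$.

Now let $\fq$ be a prime of $R$ disjoint from $Qr_0$. Then $\fa=\fq F$ is
proper. If $\fP$ is minimal over $\fq S_{a,b}$, then $g^{-1}(\fP\cap gT)$ is
minimal over $(g^{-1}\fq)T$, by going down, and so does not contain $r$. Hence
$(*)$ holds, and $\fq S'$ is proper. A prime minimal over $\fq S'$ contracts
to $\fq$, and (2) is proved.

To prove (3), let $\Phi$ be irreducible of prime degree $\ell$, and put
$\fa=\Phi(x)F$. For large $\ell$ this ideal is proper, by (3) for $Q'$. The
residue field of any prime containing $\Phi(x)$ contains $\F_{p^\ell}$. The
pairs $(gT,g(r))$ are all isomorphic, so a single number $\ell_0$ serves for
all of them in Lemma \ref{large}. Thus $(*)$ holds for $\ell>\ell_0$, and
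$\Phi(x)$ is a non-unit of $S'$ for all large $\ell$.
\end{pf}

\begin{theorem}[= Theorem \ref{null}]
Let a virtually polycyclic group $Q$ act on a field $K$. If $K$ is generated
as a ring by finitely many $Q$-orbits, then $K$ is finite.
\end{theorem}

\begin{pf}
Passing to a subgroup of finite index, we may take $Q$ to be poly-(infinite
cyclic). If $K$ had characteristic zero, then Lemma \ref{lift}(2) would lift
some nonzero prime of $\Z$ to the field $K$, which is absurd. So
$K\supset\F_p$ for some $p$. If $x\in K$ were transcendental, then Lemma
\ref{lift}(3) would give a nonzero non-unit $\Phi(x)$. Hence $K$ is algebraic
over $\F_p$. Each $Q$-orbit then lies in a finite subfield, and $K$ is finite.
\end{pf}

\section{Double cosets}\label{cosets}

We can now prove Theorem \ref{main}, beginning with the example. Take $K$,
$M$, $\Lambda$ and $\delta$ as in Theorem \ref{field}, and put
$H=M\rtimes\Gamma$. This group has derived length at most $3$. It is generated
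by three generators of $\Gamma$ and one generator of the module $M$.

Let $H$ act on $K^*$ through $\Gamma$. The map
$(m,\gamma)\mapsto m\,\delta(\gamma)$ is then a bijective derivation from $H$
to $K^*=M\times\Lambda$. So the corresponding affine action
$$(m,\gamma)*f=m\,\delta(\gamma)\,\gamma(f)$$
is free and transitive on $K^*$. The same formula defines an action of $H$ by
automorphisms of the additive group of $K$. Put $G=K\rtimes H$, acting on $K$
with the normal subgroup acting by translations. The stabilizer of $0$ is $H$,
so the action is sharply $2$-transitive, and $G/H$ is infinite. The nonzero
translations are all conjugate under $H$, so $G$ is generated by $H$ and one
further element. Its derived length is at most $4$, and will be exactly $4$
once we have proved the second half of the theorem.

\medskip

For this, let $G$ now be a finitely generated sharply $2$-transitive group of
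derived length at most $3$, and suppose that $G$ is infinite. The last
nontrivial term $V$ of its derived series is normal, hence transitive, and
abelian, hence regular. So $G=V\rtimes H$, where the point stabilizer $H$ is
finitely generated and metabelian, and acts freely and transitively on
$V\smallsetminus\{0\}$. By transitivity, $V$ is a vector space over a prime
field $k$. It is infinite, so it is not a finitely generated abelian group.

Put $A=[H,H]$ and $Q=H/A$. If $A$ were finite, then $H$ would be virtually
abelian, and its action on $V$ would contradict Howie's theorem. So $A$ is
infinite. Let $R$ be the image of $kA$ in $\mathrm{End}(V)$, a commutative
ring on which $Q$ acts by conjugation. Since $A$ acts freely on nonzero
vectors, every nonzero $R$-submodule of $V$ is an infinite $k$-space. Thus
\begin{equation}\label{notfg}
\text{no nonzero $R$-submodule of $V$ is finitely generated over $\Z$.}
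\end{equation}
We shall use Howie's theorem twice more to show that $R$ is a domain.

Fix $0\ne v\in V$, and put $B=R/\Ann(v)$. We first show that $B$ has no
nonzero nilpotent elements. The stabilizer $H_1$ of the submodule $Rv$
contains $A$ and acts on $B$. The equation $hv=\epsilon(h)v$ defines a
derivation $\epsilon:H_1\to B^*$. It is surjective, because every generator of
$Rv$ has the form $hv$, and then $h\in H_1$. It induces a surjective
derivation $H_1/A\to B^*/\epsilon(A)$, so by Howie's theorem the abelian group
$B^*/\epsilon(A)$ is finitely generated. Suppose that $0\ne b\in B$ and
$b^2=0$. Then $1+bB$ is a subgroup of $B^*$ isomorphic to the additive group
$Rbv$. It fixes the nonzero vector $bv$, so it meets $\epsilon(A)$ trivially.
Hence $Rbv$ is finitely generated over $\Z$, contradicting (\ref{notfg}).

Next let $b,b'$ be nonzero elements of $B$, and write $bv=hv$ and $b'v=h'v$
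with $h,h'\in H$. Then $hh'v\in h(Rv)=Rbv$, and likewise $h'hv\in Rb'v$. Since
$hh'\in Ah'h$, the nonzero vector $hh'v$ lies in both submodules. So there is
a nonzero $c\in bB\cap b'B$. As $0\ne c^2\in bb'B$, we have $bb'\ne0$. Thus
$B$ is a domain. In other words, every nonzero $v\in V$ has prime annihilator,
and every nonzero element of $Rv$ has that same annihilator.

These primes form a chain. Indeed, if $v,w$ and $v+w$ are nonzero, then
$\Ann(v+w)$ contains $\Ann(v)\Ann(w)$, so it contains one of the factors, say
$\Ann(v)$. Then $\Ann(v)\subset\Ann(w)$. It follows that, for fixed $v\ne0$,
$$U=\{w\in V:\Ann(w)\supsetneq\Ann(v)\}$$
is an $R$-submodule. We have $U\cap Rv=0$, so $\Ann(v+w)=\Ann(v)$ for all
$w\in U$. Any $h\in H$ with $hv\in v+U$ therefore preserves $\Ann(v)$, and
hence $U$ and $v+U$. So if $H_2$ is the stabilizer of $v+U$, then
$h\mapsto hv-v$ is a surjective derivation $H_2\to U$. For $a\in H_2\cap A$ we
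have $av-v\in U\cap Rv=0$, so $a=1$. Thus $H_2$ embeds in $Q$, and Howie's
theorem and (\ref{notfg}) give $U=0$. As $v$ was arbitrary, all nonzero
vectors have the same annihilator, which must be zero. So $R$ is a domain and
$V$ is a torsion-free $R$-module.

Finally, let $K=\Frac(R)$, so that $Q$ acts on $K$ and $H$ acts semilinearly
on $K\otimes_RV$. Let $H_3\supset A$ be the stabilizer of the line $Kv$. The
equation $hv=\epsilon(h)v$ now defines a derivation $H_3\to K^*$. Its image
contains $R\smallsetminus\{0\}$, by transitivity, and so generates $K^*$. If
$h_1,\dots,h_n$ generate $H_3$ modulo $A$, it follows that $K^*$ is generated
as a $\Z Q$-module by $A$ and the $\epsilon(h_i)$. But $A$ is the normal
closure in $H$ of finitely many commutators. So $K^*$ is a finitely generated
$\Z Q$-module, and $K$ is finite by Theorem \ref{null}. This is impossible,
since $K^*$ contains the infinite group $A$, and Theorem \ref{main} is proved.

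\medskip

We end with two remarks. In the example built from a field $k$, and for $n$
not divisible by the characteristic, $G$ has an element of order $n$ exactly
when $k$ contains a primitive $n$-th root of unity. So there are continuum
many such groups in each characteristic. Secondly, our proof of the lower
bound uses sharpness of the action. We do not know whether a finitely
generated group of derived length $3$ can have a subgroup of infinite index
with finitely many double cosets.

\end{document}
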